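# Solvability of a.e.c. and good frames in all large cardinals

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This paper is about the following problem.

**0.1 Problem.** Suppose an abstract elementary class (a.e.c.) is categorical, or only pseudo solvable, in one large cardinal. Does it have a good frame in every large cardinal? Is it pseudo solvable in every large cardinal?

Shelah [Sh734, Theorem 4.10] obtains, from pseudo solvability in $\mu$, a good $\lambda$-frame on the Ehrenfeucht–Mostowski models of cardinality $\lambda$. There are three restrictions.

- $\lambda<\mu$.
- $\lambda$ is the limit of an increasing $\omega$-sequence of fixed points of the beth function, all of countable cofinality.
- Strong embeddings in $\mu$ must be $\mathbb L_{\infty,\theta}$-elementary for $\theta<\lambda$. This is proved there when $\mu=\mu^{<\lambda}$ or $\mathrm{cf}(\mu)\ge\lambda$. Boney and Vasey [BV] found a gap in the argument that the remaining exceptions are few.

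We remove all three, in ZFC. Let $\lambda_0<\lambda_1<\dots$ be the first $\omega$ beth fixed points above $\mathrm{LS}(\mathfrak K)$, and let $\Lambda=\lambda_\omega$ be their limit. Thus $\Lambda$ is the least $\lambda$ to which Shelah's theorem applies. Write $\mathfrak K^*_\chi$ for the class of EM-models of cardinality $\chi$.

**0.2 Theorem** (see 7.2). *Assume $(\mathfrak K,\Phi)$ is pseudo solvable in some $\mu\ge\Lambda$; categoricity in $\mu$ suffices. Then for every $\chi\ge\lambda_0^{+\omega}$, below or above $\mu$, the pair $(\mathfrak K,\Phi)$ is pseudo solvable in $\chi$ and $\mathfrak K^*_\chi$ carries a type-full good $\chi$-frame.*

Earlier transfers of solvability have extra hypotheses. Vasey [Va] transfers it downward assuming amalgamation and no maximal models. The upward transfers of [GV] and [Va] also assume tameness.

For categorical classes, Shelah and Vasey [SV] reach all large cardinals using strongly compact cardinals, or amalgamation and weak GCH. The closest work is the preprint [OAI], which proves the eventual categoricity conjecture in ZFC, with no explicit threshold. It works with a class categorical in unboundedly many cardinals, and under that assumption it repairs the gap mentioned above. Like the present paper, it works at cardinals of countable cofinality with hypotheses that pass to finite systems of models. Here only one cardinal is given, the threshold is explicit, and the class need not be categorical anywhere. We use no result of [OAI].

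In §1–§3 we remove the exceptional $\mu$. In §4 and §5 we show that the resulting properties of $\Phi$ pass to a blueprint for *pairs* of models. In §6 we go up through the cardinals for all such blueprints at once. The frames are read off in §7.

Several methods are borrowed.

- Generic satisfaction, convergent sequences and the use of Morley's method at beth fixed points are from [Sh734].
- Trading a dimension for a cardinal is from [Sh87b].
- Obtaining universal extensions by realizing 1-types is from [Sh600].
- The pigeonhole argument for unions is Harnik's [Ha].
- The ladder construction in 5.1 is modelled on that for almost free groups [EM].
- The successive correction of automorphisms in 6.3 has a relative in [BHHKK].

**0.3 Notation.** 1) Let $\kappa=\mathrm{LS}(\mathfrak K)\ge|\tau_{\mathfrak K}|$ and $h(\sigma)=\beth_{(2^{\sigma+\kappa})^+}$. Each $\lambda_j$ ($j\le\omega$) has cofinality $\aleph_0$ and is closed under $h$. We write $\le$ for $\le_{\mathfrak K}$ and call $\le_{\mathfrak K}$-embeddings *strong*.

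2) A *blueprint* is a $\Psi$ proper for linear orders, with $|\tau(\Psi)|\le\kappa$, together with a subvocabulary $\tau$. We write $\Psi(I)$ for $\mathrm{EM}_\tau(I,\Psi)$. The letter $\Phi$ denotes a blueprint for $\mathfrak K$, so $I\subseteq J$ implies $\Phi(I)\le\Phi(J)$. The order $I\times J$ is lexicographic: $I$ many copies of $J$.

3) Tuples may be infinite. A tuple in $\Psi(I)$ has the form $t(\bar s)$, with $t$ a tuple of terms and $\bar s$, its *support*, a tuple from $I$. The terms together with the order type of $\bar s$ form a *pattern* of the tuple. A sequence $\langle t(\bar s_\alpha)\rangle_\alpha$ is *tidy* if the order type of $\bar s_\alpha\bar s_\beta$ is the same for all $\alpha<\beta$. If its length is a regular $\rho>|c|$, then the pattern of $t(\bar s_\alpha)c$ is eventually constant, provided the $\bar s_\alpha$ have length $<\rho$.

4) $\mathfrak B$ denotes an elementary submodel of a large $(\mathcal H(\Theta),\in)$ which includes $\kappa+1$ and contains the objects under discussion. For such objects, $M\cap\mathfrak B\le M$ and $\Psi(I)\cap\mathfrak B=\Psi(I\cap\mathfrak B)$.

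**0.4 Definition** ([Sh734, 1.4 and 1.15]; see also [BV]). $\mathfrak K^*_\chi$ is the class of models isomorphic to some $\Phi(I)$ with $|I|=\chi$, ordered by $\le$. The pair $(\mathfrak K,\Phi)$ is *pseudo solvable in $\chi$* if $\mathfrak K^*_\chi$ is categorical and closed under unions of increasing chains of length $<\chi^+$.

**0.5 Fact.** 1) $\mathbb L_{\infty,\lambda}$-equivalence is characterized by back-and-forth systems. If $\mathrm{cf}(\lambda)=\aleph_0$, equivalent structures of cardinality $\lambda$, with fewer than $\lambda$ elements named, are isomorphic [Sh734, 0.17].

2) If $N\in\mathfrak K$ and $M\prec_{\mathbb L_{\infty,\kappa^+}}N$, then $M\le N$ ([Ku], [Sh734, 1.10]).

3) A linear order of cardinality $>2^\theta$ contains a monotone sequence of length $\theta^+$ (Erdős–Rado).

4) Let $\theta\ge\kappa$, let $\rho=(2^\theta)^+$ and let $I$ be well ordered. A sequence of tuples of length $\le\theta$ in $\Psi(I)$, indexed by a stationary subset of $\{\alpha<\rho:\mathrm{cf}(\alpha)=\theta^+\}$, is tidy on a stationary subset [Sh734, 1.25(4)].

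5) Let $\delta,\rho$ be regular with $\delta^+<\rho$. There are a stationary $S\subseteq\{i<\rho:\mathrm{cf}(i)=\delta\}$ and sets $u_\alpha\subseteq\rho$ ($\alpha<\rho$) such that every $i\in S$ has a cofinal subset of order type $\delta$ whose proper initial segments all belong to $\{u_\alpha:\alpha<i\}$ [Sh420, §1].

**0.6 Fact** (Morley's method; [Sh:c, VII §5]). Let $\mathfrak A$ be a structure with vocabulary of cardinality $\le\sigma+\kappa$. Single out at most $\sigma+\kappa$ sequences $\langle x_\alpha:\alpha<h(\sigma)\rangle$ in it. Then there are structures $\mathfrak A_Y\equiv\mathfrak A$, functorial in the linear order $Y$, such that:

- $\mathfrak A_Y$ is the Skolem hull of indiscernibles indexed by $Y$;
- $\mathfrak A_Y$ omits every type in finitely many variables which $\mathfrak A$ omits;
- the chosen sequences become sequences $\langle x_t:t\in Y\rangle$, and each finite increasing tuple of $t$'s has, for all the sequences jointly, the first order type of some increasing tuple of $\alpha$'s.

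We call this *stretching along $Y$*. We apply it to structures made of EM-models, their index orders, subsets and maps, always singling out a one-to-one sequence in each index order that is long enough. EM-models remain EM-models and isomorphisms remain isomorphisms. A tuple whose support is named keeps its pattern. A set covered by $\sigma$ predicates is still covered by them. By the presentation theorem, strong embeddings can be kept strong.

## §1 Generic tuples

We do not yet know that strong embeddings preserve types, so we begin with tuples for which they do.

**1.1 Hypothesis.** $(\mathfrak K,\Phi)$ is pseudo solvable in $\mu\ge\Lambda$. In this section $N,N',U\in\mathfrak K^*_\mu$, and tuples have length $<\Lambda$.

**1.2 Definition.** For $a$ in $N$, let $\mathrm{Pat}(N,a)$ be the set of patterns of tuples $f(a)$, where $f:N\to\Phi(I)$ is strong and $|I|=\mu$. Call $a$ *generic in $N$* if $\mathrm{Pat}(N',a)=\mathrm{Pat}(N,a)$ for all $N'\ge N$. In that case this set is the *type* $\mathrm{tp}(a)$.

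**1.3 Claim.** *1) Every tuple of $N$ is generic in some $N'\ge N$.*

*2) Subtuples of generic tuples are generic. Strong embeddings preserve genericity and types.*

*3) For generic $a$ in $N$ and $a'$ in $N'$, the following are equivalent: the types are equal; the types meet; some strong embeddings of $N,N'$ into a common member of $\mathfrak K^*_\mu$ identify $a$ with $a'$.*

*4) If a tuple of $\Phi(I)$, $|I|\le\mu$, has the pattern of a generic tuple, then it is generic of the same type in $\Phi(J)$ for some $J\supseteq I$ of cardinality $\mu$. This can be arranged for $\mu$ tuples at once.*

*5) For every $\theta<\Lambda$ there are $\mathfrak C\le U$ such that $\mathfrak C$ is enumerated by a generic tuple and is $\theta^+$-saturated. That is, if $b\subseteq\mathfrak C$ and $b'c'$ is a generic tuple of length $\le\theta$ with $\mathrm{tp}(b')=\mathrm{tp}(b)$, then $\mathrm{tp}(bc)=\mathrm{tp}(b'c')$ for some $c\subseteq\mathfrak C$.*

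*Proof.* 1) $\mathrm{Pat}(N,a)$ has at most $2^{|a|+\kappa}$ members and decreases as $N$ grows. Chains of length $(2^{|a|+\kappa})^+$ have unions in $\mathfrak K^*_\mu$, so it cannot decrease forever.

2) Every pattern in $\mathrm{Pat}$ of a subtuple is the restriction of one in $\mathrm{Pat}(N,a)$. The second statement is immediate.

3) If the types meet, embed $N,N'$ so that $a,a'$ get the same pattern, and amalgamate the index orders over the supports. The other implications follow from (2).

4) Amalgamate $I$, over the support, with the order in which the pattern is generic.

5) Assume $\theta\ge\kappa$. Build a chain $C_i\le U_i$ ($i\le\theta^+$), with $C_i$ generic of cardinality $\le2^\theta$. At a successor step use (3) to realize the at most $2^\theta$ required types, one after another. At limits take unions. After each step apply (1). $\square$

By (3), the type of a tuple determines the types of its subtuples, its quantifier free type, and whether it enumerates a strong submodel.

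**1.4 Claim.** *Let $a$ be generic in $N$. In some $N'\ge N$ there is $D\le N'$ of cardinality $\le h(|a|)$ which contains $a$ and is a* witness *for $a$: every strong embedding of $D$ into a member of $\mathfrak K^*_\mu$ sends $a$ to a generic tuple of type $\mathrm{tp}(a)$.*

*Proof.* Assume $N=\Phi(\mu)$, and let $S$ be the support of $a$. Form $W$ from $S$ by inserting a block of order type $h(|a|)$ immediately below each point, and one at the top. Amalgamate $W$ and $\mu$ over $S$, and let $D=\Phi(W)$.

Let $f:D\to\Phi(I)$ be strong. Stretch $f$ along $\mu$, using the blocks and naming the supports of $a$ and $f(a)$. The order $\mu$ embeds over $S$ into the stretched $W$. So the pattern of $f(a)$ belongs to $\mathrm{tp}(a)$.

Hence $\mathrm{Pat}(N'',f(a))\subseteq\mathrm{tp}(a)$ for every strong $f:D\to N''$. Passing to an extension where $f(a)$ is generic and using 1.3(3) gives equality. As this holds for all $f$ and $N''$, the tuple $f(a)$ is generic. $\square$

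## §2 Averages and independence

The theory of this section is used twice.

**2.1 Hypothesis.** Fix $\lambda=\lambda_j$ with $j\le\omega$, called the *level*. *Small* means of cardinality $<\lambda$, and tuples are small. We are in one of two settings.

(I) 1.1 holds, $\Psi=\Phi$ and $\lambda<\Lambda$. The model $\mathfrak C$ is as in 1.3(5), with $\theta$ larger than all the subsets of $\mathfrak C$ under discussion. A *link* is a strong embedding in $\mathfrak K^*_\mu$.

(II) $\Psi$ is a blueprint satisfying

$$\text{(G1)}\qquad \Psi(I)\prec_{\mathbb L_{\infty,\Lambda}}\Psi(J)\quad\text{whenever } I\subseteq J\text{ and }|I|\ge\Lambda .$$

Here $\mathfrak C=\Psi(\mathbb I)$ for a sufficiently saturated dense order $\mathbb I$, in which we place all the orders we need. Types are $\mathbb L_{\infty,\Lambda}$-types. We put $\mu=\Lambda$ and call every tuple generic. A *link* is an isomorphism.

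In both settings the following hold; in (II) use 0.5(1).

- The models $\Psi(I)$ with $|I|=\mu$ are isomorphic. Every small subset of $\mathfrak C$ lies in a copy $U$ of $\Psi(\mu)$, in which its type is computed.
- Links and order embeddings preserve generic tuples and their types.
- Generic tuples of equal pattern have equal type. Generic tuples of equal type are identified by two links into a common model.
- If $\mathrm{tp}(b)=\mathrm{tp}(b')$ in $\mathfrak C$, then for each $c$ there is $c'$ with $\mathrm{tp}(bc)=\mathrm{tp}(b'c')$.

A set $A\subseteq\mathfrak C$ is *$\lambda$-saturated* if every tuple has a copy in $A$ over each small subset of $A$. A map is *$\lambda$-elementary* if it preserves the types of small tuples.

**2.2 Claim.** *Let $\kappa\le\theta<\lambda$ and $\rho=(2^\theta)^+$, and let $a_\alpha,b_\alpha$ ($\alpha<\rho$) have length $\le\theta$. If $\mathrm{tp}(a_\alpha b_\beta)$ is $r$ for $\alpha<\beta$ and $r'$ for $\alpha>\beta$, then $r=r'$.*

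*Proof.* By 0.5(4) assume $\langle a_\alpha b_\alpha\rangle$ is tidy in $U$. Take a linear order $Q$ of cardinality $\rho$, with a subset $Q_0$ of cardinality $2^\theta$ which separates any two points of $Q\setminus Q_0$. By compactness, copy the sequence of supports along $Q$. Using 1.3(4) in setting (I), we get tuples $a_tb_t$ ($t\in Q$) in some $\Psi(I)$, $|I|=\mu$, with $a_tb_u$ generic of type $r$ for $t<u$ and $r'$ for $t>u$.

Transfer them to $\Psi(\mu)$ by an isomorphism. The $b_u$ with $u\in Q_0$ are supported on a set $Z$ of at most $2^\theta$ ordinals, and there are only $2^\theta$ patterns over $Z$. So $a_t,a_{t'}$ have the same pattern over $Z$ for some $t<t'$ outside $Q_0$. For $u\in Q_0$ between them, $r=\mathrm{tp}(a_tb_u)=\mathrm{tp}(a_{t'}b_u)=r'$. $\square$

**2.3 Definition.** Let $\mathbf d=\langle d_\alpha\rangle$ be a sequence of $\sigma$-tuples of length $\rho=(2^\theta)^+$, where $h(\sigma)\le\theta<\lambda$. It is *convergent* if for every $c$ of length $<\rho$ the type $\mathrm{tp}(d_\alpha c)$ has an eventual value, denoted $\mathrm{Av}(\mathbf d,c)$.

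Convergence depends only on the type of $\mathbf d$. By 0.5(4), every sequence of such a length has a cofinal convergent subsequence.

**2.4 Claim.** *If two convergent sequences of $\sigma$-tuples have the same average on tuples of length $\le\nu:=h(\sigma)$, then they have the same average on every $c$ shorter than both.*

*Proof.* Work in $U=\Psi(\mu)$, and assume both sequences $\mathbf d,\mathbf d'$ are tidy. Let $Z$ be the support of $c$. The points and cuts of the support $S$ of $d_\alpha d'_\beta$ partition $Z$ into at most $\sigma+\aleph_0$ classes. This partition is the same for all large $\alpha,\beta$. Form $Y$ from $\mu$ by inserting a block of order type $\nu$ immediately below each point. Let $W$ consist of one point from each class, together with its block. Let $w$ enumerate $\Psi(W)$.

Make $w\mathbf d\mathbf d'$ generic and copy it into $\mathfrak C$ over $\mathbf d\mathbf d'$. By the hypothesis, for large $\alpha,\beta$ there are links $f,f'$ from $\Psi(Y)$ into a common model which agree on $\Psi(W)$ and satisfy $f(d_\alpha)=f'(d'_\beta)$.

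Fix such $\alpha,\beta$ and stretch along $\mu$. Name $S$, and use one block from each cut of $S$ which meets $\mu$, taken from $W$ if the cut meets $Z$. Then $\mu$ embeds over $S$ into the stretched $Y$, with $Z$ going into the stretched $W$. Composing with the stretched links identifies $d_\alpha c$ with $d'_\beta c$. So these tuples have the same type. $\square$

**2.5 Definition.** A *global type* in $\sigma$ variables is a function $p$ on tuples which, for each $\theta<\lambda$, agrees on tuples of length $\le\theta$ with the average of some convergent sequence. A *base* of $p$ is a convergent sequence whose average agrees with $p$ on tuples of length $\le h(\sigma)$. We say $p$ is *based on $A$* if it has a base in $A$. A tuple $d$ *realizes $p$ over $C$* if $\mathrm{tp}(dc)=p(c)$ for all $c\subseteq C$.

By 2.4 a base determines $p$. Suppose $\mathbf d'$ has the type of a base $\mathbf d$ of $p$. Copying the longer sequences along with $\mathbf d$ and using 2.4, we see that $\mathbf d'$ is a base of a global type $p'$, and that $p'(c')=p(c)$ whenever $\mathrm{tp}(\mathbf d'c')=\mathrm{tp}(\mathbf dc)$. So global types can be transported by elementary maps, and $p(c)$ depends only on the type of $c$ over a base.

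**2.6 Claim.** *Let $A$ be $\lambda$-saturated and let $d$ be a $\sigma$-tuple. There is a global type $p_{d/A}$, with arbitrarily long bases in $A$, which $d$ realizes over $A$. It is the only $p$ based on $A$ such that $\mathrm{tp}(dc)=p(c)$ for all $c\subseteq A$ of length $\le h(\sigma)$.*

*Proof.* Let $h(\sigma)\le\theta<\lambda$ and $\rho=(2^\theta)^+$. For $\alpha<\rho$ choose increasing small $A_\alpha\subseteq A$ and $d_\alpha\subseteq A_{\alpha+1}$ such that:

- $d_\alpha$ has the type of $d$ over $A_\alpha$;
- every $c\subseteq A$ of length $\le\theta$ has a copy $c_\alpha\subseteq A_{\alpha+1}$ over $A_\alpha d_\alpha d$.

This is possible as $\lambda=\beth_\lambda$. Pass to a convergent subsequence $\mathbf d$. Now $\mathrm{tp}(d_\beta c_\alpha)$ equals $\mathrm{tp}(dc)$ for $\beta>\alpha$, and equals $\mathrm{Av}(\mathbf d,c)$ for large $\beta<\alpha$. By 2.2 these types agree.

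Two convergent sequences in $A$ which agree on the $\theta$-tuples of $A$ agree on all $\theta$-tuples, since any tuple can be copied into $A$ over them. This gives $p_{d/A}$ and, with 2.4, its uniqueness. $\square$

**2.7 Claim.** *Let $C\subseteq\mathfrak C$ and $\kappa+\sigma+|d|\le\nu<\lambda$. Suppose a type $r(c)$ is given for each $c\subseteq C$ of length $\le\nu$. Suppose that for every small $C_0\subseteq C$ some $\sigma$-tuple $x$ satisfies $\mathrm{tp}(dxc)=r(c)$ for all such $c\subseteq C_0$. Then one $x$ does this for all such $c\subseteq C$.*

*Proof.* Let $\rho=(2^\nu)^+$. For $\alpha<(2^\rho)^+$ choose increasing small $C_\alpha\subseteq C$, and $x_\alpha$ working for $C_\alpha$. Arrange that every $c$ has a copy $c_\alpha\subseteq C_{\alpha+1}$ over $d\langle x_\beta:\beta\le\alpha\rangle$ with $r(c_\alpha)=r(c)$. By Erdős–Rado, pass to a tidy subsequence of length $\rho$.

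Add to the index order a tuple realizing the eventual order type of the supports. This gives $x$ such that each $dxc$ has the pattern of $dx_\alpha c$ for large $\alpha$. In setting (I), apply 1.3(4), (1) and (5) to get such an $x$ in $\mathfrak C$, with "type" in place of "pattern".

Then $\mathrm{tp}(dx_\beta c_\alpha)$ is $r(c)$ for $\beta>\alpha$, and is $\mathrm{tp}(dxc)$ for large $\beta<\alpha$. Apply 2.2. $\square$

**2.8 Definition.** For $\lambda$-saturated $A$, write $D\downarrow_AC$ if every tuple $d\subseteq D$ realizes $p_{d/A}$ over $A\cup C$.

An element lies in $A$ iff a base of its type over $A$ is eventually constant. In particular $D\downarrow_AC$ implies $D\cap C\subseteq A$.

**2.9 Claim.** *Let $A\subseteq B$ be $\lambda$-saturated.*

*1) $d\downarrow_AB$ iff $p_{d/B}$ is based on $A$, iff $p_{d/B}=p_{d/A}$. Hence $d\downarrow_AB\cup C$ iff $d\downarrow_AB$ and $d\downarrow_BC$.*

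*2) $D\downarrow_AC$ iff $C\downarrow_AD$.*

*3) Let $f$ on $A\cup D$ and $g$ on $A\cup C$ be $\lambda$-elementary and agree on $A$. If $D\downarrow_AC$ and $f(D)\downarrow_{f(A)}g(C)$, then $f\cup g$ is $\lambda$-elementary.*

*4) If $p(x,y)$ is based on $B$, and $d$ realizes its restriction to $x$ over $B$, then some $de$ realizes $p$ over $B$. Hence a $\lambda$-elementary map on $B\cup d$ extends to any further tuple.*

*5) Suppose $B$ is the union of an increasing chain of $\lambda$-saturated sets $B_n\supseteq A$ ($n<\delta$). If $d\downarrow_AB$ and $a$ is finite, then $da\downarrow_{B_n}B$ for some $n$.*

*Proof.* (1) follows from 2.6, and (3) follows by transporting bases.

2) Since parameters from $A$ can be added to the tuples, it suffices to show that $p_{d/A}(c)$ and $p_{c/A}(d)$ assign the same type to $dc$. Let $E\subseteq A$ consist of bases of both. Choose $d_0,c_0,d_1,c_1,\dots$ in $A$, each a copy of $d$ or $c$ over $E$ and all its predecessors. Then $\mathrm{tp}(d_\alpha c_\beta)$ is $p_{d/A}(c)$ for $\alpha>\beta$ and is $p_{c/A}(d)$ for $\alpha<\beta$. Apply 2.2.

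4) Use 2.7 with $\nu=h(|xy|)$, and then the uniqueness in 2.6. For the second statement, transport $p_{de/B}$.

5) Assume $\delta$ is regular. If $\delta>\lambda$, a base of $p_{da/B}$ lies in some $B_n$. Otherwise run the proof of 2.6 for $da$ over $B$, with $\theta>\delta$. Since $p_{d/B}$ has arbitrarily long bases in $A$, the copies $d_\alpha a_\alpha$ can be chosen with $d_\alpha\subseteq A$. Cofinally many $a_\alpha$ lie in one $B_n$, and we take the convergent subsequence among these. $\square$

## §3 There are no exceptional $\mu$

We work in setting (I), with $\mathfrak C\le U=\Phi(\mu)$. By 1.4, a $\lambda$-saturated $A\le\mathfrak C$ contains a witness for each of its tuples. So every strong embedding of $A$ into a member of $\mathfrak K^*_\mu$ sends small tuples to generic tuples of the same type. The aim is to show that every small subset of $U$ lies in a copy of such an $A$.

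**3.1 Claim.** *For $G\le\mathfrak C$ and $\theta<\Lambda$ there is $G^{[\theta]}$ with $G\le G^{[\theta]}\le\mathfrak C$ and the following property. If $\lambda=\lambda_j\le\theta$ and $\lambda+1\subseteq\mathfrak B$, then every small tuple has a copy in $G^{[\theta]}\cap\mathfrak B$ over each small subset of $G\cap\mathfrak B$.*

*Proof.* Let $Z\subseteq\mu$ support $G$. Form $Y$ from $Z$ by inserting a block of order type $\theta$ immediately below each point, and one at the top. Make $\Phi(Y)$ generic and copy it into $\mathfrak C$ over $G$. Let $G^{[\theta]}$ be the copy.

Let $b\subseteq G\cap\mathfrak B$ have support $S\subseteq Z\cap\mathfrak B$, and let $e$ be a tuple. Take a small witness $D\le\mathfrak C$ for $be$, supported on a small $S'$ with $S\subseteq S'\subseteq\mu$. Each cut of $S$ in $S'$ is a small well order, so $S'$ embeds over $S$ into $Y\cap\mathfrak B$. This embeds $D$ strongly into $G^{[\theta]}\cap\mathfrak B$ over $b$. As $D$ is a witness, the type of $be$ is preserved. $\square$

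**3.2 Claim.** *For $\lambda=\lambda_j$, $j<\omega$, there is a $\lambda$-saturated $F_j\le\mathfrak C$ of cardinality $\lambda$. It is unique up to isomorphism.*

*Proof.* Uniqueness is a back-and-forth of length $\omega$.

Take a $\lambda$-saturated $G\le\mathfrak C$ of cardinality $\le 2^\lambda$, and let $G'=G^{[\lambda]}$. Let $\mathfrak B=\bigcup_n\mathfrak B_n\supseteq\lambda+1$, where each $\mathfrak B_n$ is small and all its subsets belong to $\mathfrak B_{n+1}$. We show that $G\cap\mathfrak B$ is $\lambda$-saturated.

Let $b\subseteq G\cap\mathfrak B$ and $e$ be given. By 3.1 we may assume that $e$, and a small witness $D$ for $be$, lie in $G'\cap\mathfrak B$. Put $\sigma=|D|+\kappa$. Choose increasing $D_n\le G'\cap\mathfrak B_n$ of cardinality $\le\sigma$, with $D\cap\mathfrak B_n\subseteq D_n$. Enumerate them coherently by tuples $d_n\in\mathfrak B$, and put $p_n=p_{d_n/G}\in\mathfrak B$.

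It suffices to find coherent tuples $d'_n\subseteq G\cap\mathfrak B$ realizing $p_n$ over $b$. Indeed, they define a strong embedding of $D$ into $G\cap\mathfrak B$ over $b$.

Let $\theta=h(\sigma)$, $\rho=(2^\theta)^+$ and $S=\{\alpha<\rho:\mathrm{cf}(\alpha)=\theta^+\}$. "Almost all" refers to the club filter on $S$. By induction on $n$ we choose a sequence $\langle d^\alpha_n\rangle_\alpha\in\mathfrak B$ of tuples from $G$, defined for almost all $\alpha$, with $d_n^\alpha$ extending $d_{n-1}^\alpha$, such that:

$(*)_n$ every cofinal convergent subsequence is a base of $p_n$.

We first note a consequence of $(*)_n$.

$(**)_n$ If $\langle C_\alpha:\alpha<\rho\rangle$ is increasing and continuous with $|C_\alpha|<\rho$, then $d^\alpha_n$ realizes $p_n$ over $C_\alpha$ for almost all $\alpha$.

[Why? Otherwise the sequence is tidy on a stationary set $T$ of counterexamples. The position of each ordinal relative to the supports is eventually constant along $T$. So for all $\alpha\in T$ in some club, $d_n^\alpha$ has over $C_\alpha$ the same pattern as every later member. Then $(*)_n$ and 2.4 show that it realizes $p_n$ over $C_\alpha$.]

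Start with empty tuples $d_{-1}^\alpha$. Given the $n$-th sequence, choose $C_\alpha\subseteq G$ of cardinality $\le2^\theta$, increasing and continuous, and the $d^\alpha_{n+1}$, as follows.

- $C_0$ contains a base of $p_{n+1}$, if necessary after replacing $\theta$ from the start by $h(h(\sigma))$.
- If $d_n^\alpha$ realizes $p_n$ over $C_\alpha$, extend it in $G$ to $d^\alpha_{n+1}$ realizing $p_{n+1}$ over $C_\alpha$.
- $C_{\alpha+1}$ includes $C_\alpha d^\alpha_{n+1}$, and contains a copy $c_\alpha$ over this set of every tuple $c$ of length $\le h(\sigma)$.

The last demand can be met because there are at most $2^\theta$ patterns over a set of $2^\theta$ ordinals. By $(**)_n$, the tuple $d^\alpha_{n+1}$ is defined for almost all $\alpha$. On a convergent subsequence, $\mathrm{tp}(d_{n+1}^\beta c_\alpha)$ is $p_{n+1}(c)$ for $\beta>\alpha$, and is the average at $c$ for large $\beta<\alpha$. So 2.2 gives $(*)_{n+1}$. By elementarity the new sequence can be taken in $\mathfrak B$.

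Finally, apply $(**)_n$ with $C_\alpha=b$, and choose one $\alpha$ that works for all $n$. Since $\rho\subseteq\mathfrak B$, the tuples $d'_n=d_n^\alpha$ are as required. $\square$

Let $\mathcal S_j$ be the class of $M\in\mathfrak K$ in which every subset of cardinality $\le\lambda_j$ lies in a strong submodel isomorphic to $F_j$. Let $\mathcal S=\bigcap_j\mathcal S_j$.

**3.3 Claim.** *The union of a chain of members of $\mathcal S_{j+1}$ belongs to $\mathcal S_j$. Hence $\mathcal S$ is closed under directed unions.*

*Proof.* First:

$(*)_1$ If $A\le B$ are copies of $F_j$, then every strong embedding $f$ of $A$ into a copy $F$ of $F_{j+1}$ extends to $B$.

[Why? Place $B$ and $F$ in $\mathfrak C$. Then $f$ is $\lambda_j$-elementary. Write $B$ as the union of an $\omega$-chain of small strong submodels, and extend $f$ along it by 2.9(4). The union is a strong embedding into $\mathfrak C$. Copy its range into $F$ over $f(A)$.]

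Let $H=\bigcup_nG_n$, where $G_0\le\mathfrak C$ and $G_{n+1}=G_n^{[\lambda_{j+1}]}$.

$(*)_2$ If $\ell\in\{j,j+1\}$, $\lambda_\ell+1\subseteq\mathfrak B$ and $|\mathfrak B|=\lambda_\ell$, then $H\cap\mathfrak B\cong F_\ell$.

[Why? Use a back-and-forth of length $\omega$ between small subsets of $F_\ell$ and small subsets of the sets $G_n\cap\mathfrak B$. It can be continued by 3.1.]

In particular $H\in\mathcal S_{j+1}$ and $F_{j+1}\in\mathcal S_j$, so $\mathcal S_{j+1}\subseteq\mathcal S_j$.

Now let $M=\bigcup_{i<\delta}M_i$, with $M_i\in\mathcal S_{j+1}$ and $\delta$ regular. Let $X\subseteq M$ have cardinality $\le\lambda_j$. We may assume $\delta\le\lambda_j$. We choose increasing $\mathfrak B_i\supseteq\lambda_j+1$ of cardinality $\lambda_j$, and increasing strong embeddings $g_i:H\cap\mathfrak B_i\to M_i$ whose range includes $X\cap M_i$.

The first step is clear. At a later step, let $g$ be the union of the earlier maps. By $(*)_2$ its domain $A$ is a copy of $F_j$. Choose $B\le F\le M_i$, copies of $F_j$ and $F_{j+1}$, with $g(A)\cup(X\cap M_i)\subseteq B$. By $(*)_1$, extend $g^{-1}$ to $k:B\to H$. Take $\mathfrak B_i$ including $k(B)$ and the earlier models. By $(*)_1$ again, extend $k^{-1}$ to $g_i:H\cap\mathfrak B_i\to F$.

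By $(*)_2$, the range of $\bigcup_ig_i$ is a copy of $F_j$, and it includes $X$. Closure under chains implies closure under directed unions, by induction on the size of the directed set. $\square$

**3.4 Definition.** A blueprint $\Psi$ is *good* if it satisfies (G1) and

(G2) If $I$ is the union of an increasing chain $\langle I_i:i<\delta\rangle$, all these orders and $J$ have cardinality $\Lambda$, and $f:\Psi(I)\to\Psi(J)$ is $\mathbb L_{\infty,\Lambda}$-elementary on each $\Psi(I_i)$, then $f$ is $\mathbb L_{\infty,\Lambda}$-elementary.

**3.5 Theorem.** *Under Hypothesis 1.1, $\Phi$ is good. Moreover, if $j\le\omega$, $|I|\ge\lambda_j$ and $|J|\ge\Lambda$, then every strong embedding $\Phi(I)\to\Phi(J)$ is $\lambda_j$-elementary in the sense of setting (II).*

*Proof.* Let $N\in\mathfrak K^*_\mu$ and $X\subseteq N$ with $|X|\le\Lambda$. Write $X$ as a countable union of sets of cardinality $<\Lambda$. By 1.3(1),(3), in some extension of $N$ we can cover $X$ by a chain of copies of $F_{k_n}$, with $k_n$ increasing. By 3.3 the union of this chain is in $\mathcal S$.

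Repeat this along a chain of length $<\mu^+$, in $\omega$ rounds. In each round treat the new finite subsets $u$ of the current model in order of size, choosing $R_u\in\mathcal S$ of cardinality $\Lambda$ which includes $u$ and all $R_v$ with $v\subsetneq u$. The final model is in $\mathfrak K^*_\mu$ and is the directed union of the $R_u$. Hence $\mathfrak K^*_\mu\subseteq\mathcal S$.

So every tuple of length $<\Lambda$ in a member of $\mathfrak K^*_\mu$ is generic, and these models are $\Lambda$-saturated. Types now depend only on patterns, and so make sense in every $\Phi(I)$.

$(*)$ If $|I|\ge\lambda_j$, then $\Phi(I)$ is $\lambda_j$-saturated.

[Why? Let $Z\subseteq I$ and $|Z|+\kappa\le\theta<\lambda_j$. Some cut of $Z$ has more than $2^\theta$ points, hence a monotone sequence of length $\theta^+$. Put a copy of $\mu$, or of its reverse, in that cut of $Z$. The resulting model realizes every type of a $\theta$-tuple over $\Phi(Z)$. The new points in the support of a realization can be moved onto the monotone sequence.]

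Thus equality of types is a back-and-forth system between the models $\Phi(I)$ with $|I|\ge\Lambda$. This gives (G1). By $(*)$, $\Phi(I)$ contains witnesses for its tuples of length $<\lambda_j$, which gives the last sentence of the theorem. Finally, the map in (G2) is strong by 0.5(2) and the chain axioms, so it is elementary. $\square$

## §4 Good blueprints at one level

In §4–§6, $\Psi$ is any good blueprint and we are in setting (II). No a.e.c. is involved.

**4.1 Claim.** *1) If $|I|\ge\lambda$, then $\Psi(I)$ is $\lambda$-saturated.*

*2) An embedding between $\lambda$-saturated sets is $\lambda$-elementary iff it is $\mathbb L_{\infty,\lambda}$-elementary. In particular this holds for isomorphisms.*

*3) An elementary map between small subsets of two $\lambda$-saturated sets of cardinality $\lambda$ extends to an isomorphism.*

*Proof.* (1) is proved like $(*)$ in 3.5, and (3) is a back-and-forth.

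2) Equality of types implies $\mathbb L_{\infty,\lambda}$-equivalence, computed in any $\lambda$-saturated sets. Conversely, equivalent tuples are conjugate under an automorphism of some $\Psi(I)$ with $|I|=\lambda$. Stretching it along $\Lambda$ shows that they have the same type. $\square$

**4.2 Definition.** $(A,N)$ is a *full pair* if $A\subseteq N$, the set $A$ is $\lambda$-saturated, and for all tuples $d\subseteq N$ and $e\subseteq\mathfrak C$ there is a $\lambda$-elementary map fixing $A\cup d$ and sending $e$ into $N$.

**4.3 Claim.** *1) Suppose $J\subseteq J'$, and $J'\setminus J$ includes $\lambda$ disjoint sets of cardinality $\ge\lambda$, each convex in $J'$. Then $(A,\Psi(J'))$ is full for every $\lambda$-saturated $A\subseteq\Psi(J)$.*

*2) Let $(A,N),(A',N')$ be full pairs of cardinality $\lambda$, and let $d\subseteq N$. Every $\lambda$-elementary $f:A\cup d\to N'$ with $f(A)=A'$ extends to an isomorphism $N\to N'$.*

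*3) Let $|J|=|J'|=\lambda$, let $A\cup d\subseteq\Psi(J)$ with $A$ being $\lambda$-saturated, and let $f:A\cup d\to\Psi(J')$ be $\lambda$-elementary. Then $f$ extends to an isomorphism $\Psi(J+\lambda\times\lambda)\to\Psi(J'+\lambda\times\lambda)$.*

*Proof.* 1) Given $d,e$, let $p=p_{e/\Psi(J')}$. Take a small $Z$ supporting $d$ and a base of $p$. Let $X$ be one of the convex sets which misses $Z$. By 4.1(1), $\Psi(Z\cup X)$ contains a base $\langle e_\alpha\rangle$ of $p$ longer than $2^{|Z|+h(|e|)}$. Cofinally many $e_\alpha$ have the same pattern over $J'\setminus X$. By 2.6 each of these realizes $p$ over $\Psi(J'\setminus X)\supseteq A\cup d$, as does $e$.

2) Use a back-and-forth of length $\omega$, by 2.9(4) and fullness.

3) This follows from (1) and (2). $\square$

The isomorphism in (3) is a *certificate* for $f$. If we stretch along $\Lambda$ a structure containing it, the stretched $f$ is $\Lambda$-elementary.

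**4.4 Claim.** *Let $I=\bigcup_{i<\delta}I_i$ be an increasing union, with $|I_0|\ge\lambda$. If $f:\Psi(I)\to\mathfrak C$ is $\lambda$-elementary on each $\Psi(I_i)$, then $f$ is $\lambda$-elementary.*

*Proof.* Fix a tuple $a$. We may assume that $\delta<\lambda$ and, shrinking $I$, that $|I|=\lambda$. Take a certificate for each restriction. Stretch along $\Lambda$, naming $a$ and $f(a)$, and apply (G2). $\square$

**4.5 Claim.** *Let $|I|\ge\lambda$.*

*1) Let $p$ be a global type in one variable, based on $\Psi(Z)$ with $Z\subseteq I$ small. If $X\cap I=\emptyset$ and $|X|\ge\lambda$, then some element of $\Psi(Z\cup X)$ realizes $p$ over $\Psi(I)$.*

*2) Let $I_0\subseteq I$ with $|I_0|\ge\lambda$. Let $e=t(\bar z,\bar x)$, where $\bar z\subseteq I_0$ and $\bar x$ lies in one cut of $I$. Suppose that $I_0$ contains a monotone sequence of successive copies $\bar x_\alpha$ of $\bar x$, of a length allowed in 2.3, all in the same cut of $\bar z$ as $\bar x$. Then $e\downarrow_{\Psi(I_0)}\Psi(I)$.*

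*Proof.* First note:

$(*)$ If $\bar x,\bar y$ lie in one cut of $\bar z$, then $t(\bar z,\bar x)\,t'(\bar z,\bar y)$ has the same type whether $\bar x<\bar y$ or $\bar y<\bar x$.

[Why? Apply 2.2 to a long alternating sequence of copies of $\bar x$ and $\bar y$.]

1) Take a base $\langle a_\alpha\rangle$ of $p$ in $\Psi(Z\cup X)$, longer than $|Z|$. We may assume that the terms are equal, and that the finite supports form a $\Delta$-system with petals in $X$, all of one order type over the root.

Let $c\subseteq\Psi(I)$. By $(*)$ we can move the points of a petal, one at a time, to the left of the support of $c$ within their cuts of the root. So $\mathrm{tp}(a_\alpha c)$ does not depend on $\alpha$. Now use 2.6.

2) The sequence $e_\alpha=t(\bar z,\bar x_\alpha)$ is convergent. Let $c\subseteq\Psi(I)$ be shorter than it. For large $\alpha$, the block $\bar x_\alpha$ lies in one cut of the support of $c$, so $(*)$ gives $\mathrm{tp}(e_\alpha c)=\mathrm{tp}(ec)$. Hence the sequence is a base of $p_{e/\Psi(I)}$. $\square$

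**4.6 Definition.** Let $\chi\ge\lambda$. A *standard set* of cardinality $\chi$ is a $\lambda$-elementary image of some $\Psi(I)$ with $|I|=\chi$. An inclusion $I\subseteq J$ is *big* if $|J\setminus I|=|I|$. We call $B$ a *big extension* of $A$ if $A\subseteq B$ is a $\lambda$-elementary image of $\Psi(I)\subseteq\Psi(J)$ for a big inclusion. Consider these statements, in which all standard sets have cardinality $\chi$.

$(\mathrm A_\chi)$ Any two standard sets are isomorphic. If $A$ is standard and $d$ is small, every $\lambda$-elementary map on $A\cup d$ extends to any set of cardinality $\chi$.

$(\mathrm S_\chi)$ If $A\subseteq B$ and $A\subseteq P$ are standard and $B\downarrow_AP$, then every $\lambda$-elementary map on $B\cup P$ extends to any set of cardinality $\chi$.

Extensions are understood to be $\lambda$-elementary. By 4.1 and 4.3, $(\mathrm A_\lambda)$ holds.

**4.7 Claim.** *Assume $(\mathrm A_\chi)$. All sets below have cardinality $\chi$.*

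*1) If $B$ is a big extension of $A$, every $\lambda$-elementary map on $A$ extends to $B$ so that its range includes a given set $D$.*

*2) Every $\lambda$-elementary embedding $A\to A'$ of standard sets extends to an isomorphism between any given big extensions of $A$ and $A'$.*

*3) Suppose some standard set has big extensions which are independent over it. Then for every standard $A$ and all $C,D$, there is a $\lambda$-elementary $f$ on $A\cup D$, fixing $A$, with $f(D)\downarrow_AC$.*

*Proof.* 1) Resolve the extension into a continuous chain $\langle\Psi(I_i):i\le\chi\rangle$ of big inclusions, and let $D=\{b_i:i<\chi\}$. Given $f_i$ on $\Psi(I_i)$, transport the global type of $b_i$ over its range back to $\Psi(I_i)$. By 4.5(1) it is realized by some $a\in\Psi(I_{i+1})$. Extend $f_i\cup\{(a,b_i)\}$ by $(\mathrm A_\chi)$. At limits use 4.4.

2) Split both extensions into $\omega$ big steps and go back and forth, using (1).

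3) By categoricity and $(\mathrm A_\chi)$, the set $A$ itself has big extensions $B\downarrow_AP$. By (1) and $(\mathrm A_\chi)$ we may move them over $A$ so that $C\subseteq P$. By (1), embed $D$ into $B$ over $A$. $\square$

By (2), a big extension of a standard set including $A$ is a big extension of $A$. By (2) and 4.3(1), big extensions form full pairs.

**4.8 Claim.** *Let $\lambda<\Lambda$. Let $I$ have cardinality $\le\Lambda$ and an initial segment of each regular cofinality $<\lambda$. Let $M$ be a $\Lambda$-elementary image of $\Psi(I)$, and let $|D|<\Lambda$. If $\mathfrak B\supseteq\lambda+1$ contains a suitable parameter, then $D\cap\mathfrak B\downarrow_{M\cap\mathfrak B}M$ at level $\lambda$.*

*Proof.* By 2.9(4) at level $\Lambda$, assume $M=\Psi(I)$. For $\theta<\lambda$, insert a copy $X$ of $\Lambda\times\Lambda$ at the end of an initial segment of $I$ of cofinality $\rho=(2^{h(\theta)})^+$. There is a $\Lambda$-elementary map $g_\theta$ fixing $M$ and sending $D$ into $\Psi(I\cup X)$. This is 4.1(1) if $|I|<\Lambda$, and 4.3(1) if $|I|=\Lambda$. The parameter is the list of these data.

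Let $e\subseteq D\cap\mathfrak B$ have length $\le\theta$, with $\theta$ infinite. Then $g_\theta(e)=t(\bar z,\bar x)$, where $\bar z\subseteq I\cap\mathfrak B$ and $\bar x\subseteq X$ has order type $<\theta^+$. The initial segment has a cofinal $\rho$-sequence included in $\mathfrak B$. A tail of it supplies the copies required in 4.5(2). $\square$

Call an order *$\nu$-thick* if every interval with at least two points contains a monotone sequence of length $\nu$. Fix an order $L$ of cardinality $\lambda$, without endpoints, all of whose nontrivial intervals have cardinality $\lambda$. For $\nu<\lambda$, every small subset of an order $\alpha\times L$ lies in a small $\nu$-thick suborder.

**4.9 Claim.** *Let $|J|=\lambda$. Let $\mathcal G$ be the group of automorphisms of $\Psi(J)$ fixing pointwise a given quantifier free definable set, possibly empty. Let $d,d'$ be $\sigma$-tuples in $\Psi(J)$, and put $\nu=h(2^{\sigma+\kappa})$. Let $H\subseteq J$ be a small sum of finitely many $\nu$-thick blocks.*

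*For $W\subseteq H$, let $C(W)$ be the set of values $t(\bar s)$, with $\bar s$ increasing in $W$, for which $t$ and the list of blocks of the entries of $\bar s$ belong to a fixed family. Suppose that for each $W$ of cardinality $\le\nu$, some member of $\mathcal G$ fixes $C(W)$ and sends $d$ to $d'$. Then some member of $\mathcal G$ fixes $C(H)$ and sends $d$ to $d'$.*

*Proof.* The support $S$ of $dd'$ and the blocks divide $H$ into at most $2^{\sigma+\kappa}$ convex classes. Let $W$ consist of the one-point classes and a monotone $\nu$-sequence from each other class. Take an automorphism that works for $W$. Stretch it along an order of cardinality $\lambda$ which contains $H$ and its reverse, naming $S$ and the one-point classes.

Let $J'$ be the stretched $J$. Then $S\cup H$ embeds into $J'$ over $S$, with each block going into the stretched part of $W$ belonging to that block. By 4.1(3) the induced map extends to an isomorphism $\Psi(J)\to\Psi(J')$. Pull the stretched automorphism back along it. $\square$

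**4.10 Claim.** *Let $\lambda<\Lambda$. The conclusion of 4.7(3) holds for $\chi=\lambda$. Also $(\mathrm S_\lambda)$ holds, even for maps on $B\cup P\cup d$ with $d$ small.*

*Proof.* Apply 4.8 to $I^*=\lambda^+\times L$ and $D=\Psi(I^*+X_2)$, where $X_2=\lambda\times L$. For a suitable $\alpha<\lambda^+$, putting $I=\alpha\times L$ and $X_1=[\alpha,\alpha+\lambda)\times L$, we get
$$\Psi(I+X_2)\downarrow_{\Psi(I)}\Psi(I+X_1).$$
So 4.7(3) applies.

Let $f$ be $\lambda$-elementary on $B\cup P\cup d$. Replace $B$ by a big extension independent from $P\cup d$ over $B$, and extend $f$ to it so that the same holds for the images. By 2.9 the hypotheses persist. Do the same for $P$. Now 4.7(2) and 2.9(3) show that $C=B\cup P$ is a $\lambda$-elementary image of $\Psi(I+X_1)\cup\Psi(I+X_2)$.

$(*)$ Every $\lambda$-elementary $f$ on $C\cup d$ extends to any further tuple $e$.

[Why? Let $\nu=h(2^{|de|+\kappa})$. By 2.7 there is $e'$ with $\mathrm{tp}(f(d)e'f(c))=\mathrm{tp}(dec)$ for all $c\subseteq C$ of length $\le\nu$. Every small subset of $C$ lies in the image $E$ of a set $C(H)$ as in 4.9, where $H$ has three thick blocks. Choose $e''$ so that $f{\restriction}(E\cup d)$ extends by $e\mapsto e''$. Then $f(d)e'$ and $f(d)e''$ have the same type over each subset of $f(E)$ of cardinality $\le\nu$. By 4.9 and 4.1(3), they have the same type over $f(E)$.]

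The same applies to $f^{-1}$. Take standard sets including the domain and the range of $f$, and full extensions of these of cardinality $\lambda$. By $(*)$, a back-and-forth of length $\omega$ extends $f$ to an isomorphism between the full extensions. Then use $(\mathrm A_\lambda)$. $\square$

## §5 Continuity, and the blueprint of pairs

Independence was defined using infinite tuples, so it is not clear that it passes to unions of short chains. This is the central point.

**5.1 Main Claim.** *At level $\Lambda$, assume:*

*(a) $A\subseteq B$ and $A\subseteq P$ are $\Lambda$-saturated sets of cardinality $\Lambda$;*

*(b) $B=\bigcup_{n<\delta}B_n$ is an increasing union of $\Lambda$-saturated sets, with $\delta<\Lambda$ regular;*

*(c) $A$ is identified $\Lambda$-elementarily with $\Psi(I)$, where $I=\bigcup_{n<\delta}I_n$ is increasing, $|I_0|=\Lambda$, and $\Psi(I_n)\subseteq B_n$;*

*(d) $B_n\downarrow_AP$ for all $n$.*

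*Then $B\downarrow_AP$.*

*Proof.* Suppose some $d\subseteq P$ is not independent from $B$ over $A$. Choose $\lambda=\lambda_j>|d|+\delta$ with $j<\omega$, and a base $E\subseteq A$ of $p_{d/A}$ with $|E|<\lambda$.

We use both levels $\lambda$ and $\Lambda$. Independence at level $\Lambda$ implies independence at level $\lambda$. For a tuple of length $<\lambda$ and two nested $\Lambda$-saturated sets, the two notions agree by 2.6 and 2.9(1).

*Stage A: ladders.* Choose a continuous chain of big inclusions $\langle I'_n:n\le\delta\rangle$, with $|I'_0|=\Lambda$, $I'_n\subseteq I_n$ for $n<\delta$, and $I'_\delta=I$. Put $Y_i=(1+i)\times\Lambda$ for $i\le\lambda^+$.

For $u\subseteq\lambda^+$ of order type $n\le\delta$, put $\bar u=\sup\{i+1:i\in u\}$. By 4.7(2) choose isomorphisms $k_u:\Psi(I'_n)\to\Psi(Y_{\bar u})$ which increase under end extension of $u$. Fix $S\subseteq\lambda^+$, the sets $u_\alpha$, and a ladder $\eta_i$ for each $i\in S$, as in 0.5(5).

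*Stage B: the construction.* For $i<\lambda^+$ we choose the following, all increasing and continuous in $i$:

- a $\Lambda$-elementary map $e_i$ on $\Psi(Y_i)$, with range $M_i^+$;
- a set $Z_i\subseteq Y_i$ of cardinality $\lambda$ including the first $\lambda$ points, and $M_i=e_i(\Psi(Z_i))$;
- a model $N_i=\Psi(J_i)\supseteq M_i$ of cardinality $\lambda$.

Limit stages are legitimate by (G2).

For $i\in S$ let $k=e_i\circ k_{\eta_i}$, which maps $A$ onto $M_i^+$. Call $i$ *active* if for some $d_i\subseteq N_i$ the map $k\cup(d\mapsto d_i)$ is $\Lambda$-elementary.

Suppose $i$ is active. By 2.9(4), pull $N_i$ back to a set $N'\supseteq d$, and move it over $P$ so that $N'\downarrow_PB$. By (d) and 2.9(1),(2), we get $N'\downarrow_AB_n$ for all $n$. By $(\mathrm A_\Lambda)$, extend $k\cup(N'\to N_i)$ to $B$. Let $B^i,B^i_n$ be the images of $B,B_n$. Then
$$N_i\downarrow_{M_i^+}B^i_n\ \text{ for all }n,\qquad d_i\text{ is not independent from }B^i\text{ over }M^+_i. \tag{1}$$
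If $i$ is not active, put $B^i=M_i^+$.

In either case make the following choices.

- By 4.7(1), 2.9(4) and $(\mathrm A_\Lambda)$, choose $e_{i+1}$ with $B^i\subseteq M^+_{i+1}$ and $N_i\downarrow_{B^i}M^+_{i+1}$.
- By 4.8, choose $Z_{i+1}$ so that $N_i\downarrow_{M_{i+1}}M^+_{i+1}$ at level $\lambda$. Let it also support $k_u(E\cap\mathrm{dom}\,k_u)$ for every $u=u_\alpha\subseteq i$ of order type $<\delta$ with $\alpha\le i$.
- For each global type $p$ of level $\lambda$ in one variable based on $N_i$, put into $N_{i+1}$ an element $a^i_p$ realizing $p$ over $N_i\cup M^+_{i+1}$. By 4.5(1) there are at most $\lambda$ such $p$.

Let $e,Z,M,M^+,N$ be the unions. From now on independence is at level $\lambda$.

*Stage C: a club of inactive stages.* We have $N\downarrow_MM^+$. Indeed, for a tuple in $N$, choose $i$ such that it lies in $N_i$ and its type over $M^+$ is based on $M^+_i$, and use the choice of $Z_{i+1}$. Now apply 4.8 to $M$ and $N$. We get a club $C\subseteq\lambda^+$ such that
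$$N_\varepsilon\downarrow_{M_\varepsilon}M^+\qquad(\varepsilon\in C). \tag{2}$$
By (1), no member of $C$ is active.

*Stage D: the elements $a^\varepsilon_p$ stay free.* For $\varepsilon\in C$ and $a=a^\varepsilon_p$ we claim
$$N_\varepsilon a\downarrow_{M_\varepsilon}M^+. \tag{3}$$
We prove this with $M_i^+$ in place of $M^+$, by induction on $i>\varepsilon$. For $i=\varepsilon+1$ it follows from (2), the choice of $a$, and 2.9(1),(2).

Fix a tuple $c\subseteq N_\varepsilon$. For limit $i$, apply 2.9(5) to $ca$; its hypothesis holds by (2).

For the step from $i$ to $i+1$ it suffices to prove $ca\downarrow_{M_\varepsilon}B^i$, because $ca\subseteq N_i$. We may assume $i$ is active. For large $n$ we have $M_\varepsilon\subseteq k(\Psi(I'_n))\subseteq B^i_n$. For these $n$, the induction hypothesis and (1) give $ca\downarrow_{M_\varepsilon}B^i_n$. By (2) and 2.9(5), $ca\downarrow_{B^i_n}B^i$ for some such $n$. Transitivity finishes the step.

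*Stage E: $N$ is universal over $M$.* Let $N^*=\Psi(Z+\lambda\times\lambda)$ and $N^*_\varepsilon=\Psi(Z_\varepsilon+\lambda\times\lambda)$. By 4.8, shrink $C$ so that $N^*_\varepsilon\downarrow_{\Psi(Z_\varepsilon)}\Psi(Z)$ for $\varepsilon\in C$. Well order $N^*$ in type $\le\lambda^+$.

For $\varepsilon\in C$ we choose increasing $\lambda$-elementary maps $f_\varepsilon$ on $N_\varepsilon$ and $g_\varepsilon$ on $N^*_\varepsilon$, with $f_\varepsilon\circ e=g_\varepsilon$ on $\Psi(Z_\varepsilon)$. The first step is by $(\mathrm A_\lambda)$, and limits are by 4.4.

Let $\varepsilon'$ follow $\varepsilon$ in $C$. Take the first element of $N^*_\varepsilon$ whose image under $g_\varepsilon$ is outside $f_\varepsilon(N_\varepsilon)$, or any element if there is none, and let $b$ be its image. Choose $a=a^\varepsilon_p$ so that $f_\varepsilon\cup(a\mapsto b)$ is $\lambda$-elementary. By 4.10, extend $f_\varepsilon{\restriction}M_\varepsilon$ to a map $m$ on $M_{\varepsilon'}$ with
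$$m(M_{\varepsilon'})\downarrow_{f_\varepsilon(M_\varepsilon)}f_\varepsilon(N_\varepsilon)\cup g_\varepsilon(N^*_\varepsilon).$$
By (3) and 2.9(3), both $f_\varepsilon\cup m\cup(a\mapsto b)$ and $g_\varepsilon\cup(m\circ e)$ are $\lambda$-elementary. Extend them by 4.10 to $f_{\varepsilon'}$ and $g_{\varepsilon'}$.

For the unions $f,g$, the range of $g$ is included in that of $f$. So $f^{-1}g:N^*\to N$ is $\lambda$-elementary and agrees with $e$ on $\Psi(Z)$.

*Stage F: the contradiction.* Choose a limit $i\in S\cap C$ such that $f^{-1}g$ maps $N_i^*$ into $N_i$. By Stages A and B, $k(E)\subseteq M_i$. Since $(\Psi(Z_i),N_i^*)$ is full, some $d_i\subseteq N_i$ has $k(E)$ as a base of its type over $M_i$. By (2), $k(E)$ is also a base of its type over $M^+_i$. So $i$ is active, contradicting Stage C. $\square$

**5.2 Definition.** For an order $I$ put $X(I)=I\times I$ and $\Gamma(I)=\omega\times I\times X(I)$. Let $\Psi'(I)$ be the model $\Psi(\Gamma(I)+X(I))$, called its *top*, with a new predicate for $\Psi(\Gamma(I))$, called its *bottom*. We write such a structure as a pair (bottom, top).

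If an element of the top of $\Psi'(I)$ lies in the bottom of $\Psi'(J)$ for some $J\supseteq I$, its value is unchanged when its $X(I)$-coordinates are moved to high levels of $\Gamma(I)$. So it lies in the bottom of $\Psi'(I)$. Hence, after adding function symbols for the composite terms, $\Psi'$ is a blueprint. By 4.3(1), $\Psi'(I)$ is a full pair at every level $\lambda\le|I|$.

**5.3 Claim.** *Let $(A,N)$ and $(A',N')$ be full pairs at level $\lambda$, and let $f:N\to N'$ with $f(A)\subseteq A'$. Then $f$ is an $\mathbb L_{\infty,\lambda}$-elementary embedding of pairs iff $f$ is $\lambda$-elementary and $f(N)\downarrow_{f(A)}A'$.*

*Proof.* For $d\subseteq N$ and $d'\subseteq N'$, write $d\sim d'$ if $p_{d/A}$ and $p_{d'/A'}$ have bases, in $A$ and $A'$, of the same type. This relation preserves types and the predicate.

It also has the back-and-forth property. Given $e\subseteq N$, copy a base of $p_{de/A}$ into $A'$ over the given bases. By 2.9(4) and fullness, realize the resulting global type by $d'e'$ in $N'$. If $f$ satisfies the right hand side, then $d\sim f(d)$ for all $d$, so $f$ is elementary.

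Conversely, let $f$ be elementary for pairs. It is $\lambda$-elementary by 4.1(2). Let $\mathbf d\subseteq A$ be a base of $p_{d/A}$. For each $c'\subseteq A'$ there is $c\subseteq A$ with $\mathrm{tp}(d\mathbf dc)=\mathrm{tp}(f(d\mathbf d)c')$. So $f(\mathbf d)$ is a base of $p_{f(d)/A'}$. $\square$

**5.4 Theorem.** *If $\Psi$ is good, then so is $\Psi'$.*

*Proof.* (G1): By 5.3 we must show, for $I\subseteq J$, that
$$\Psi(\Gamma(I)+X(I))\downarrow_{\Psi(\Gamma(I))}\Psi(\Gamma(J))$$
at level $\Lambda$. We may assume $|I|=|J|=\Lambda$. Let $\Gamma_n=(n+1)\times I\times X(I)$ and $B_n=\Psi(\Gamma_n+X(I))$. The next level of $\Gamma(I)$ contains monotone sequences of copies of $X(I)$, of every length $<\Lambda$. So 4.5(2) gives the required independence for each $B_n$. Apply 5.1.

(G2): Let $f:\Psi'(I)\to\Psi'(J)$ be elementary on each $\Psi'(I_i)$. By (G2) for $\Psi$, it is $\Lambda$-elementary on the top. Let $A$ be the image of the bottom, $B_i$ the image of the top of $\Psi'(I_i)$, and $P$ the bottom of $\Psi'(J)$. By 5.3 and 2.9(1), $B_i\downarrow_AP$. Apply 5.1 and then 5.3. $\square$

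## §6 Going up

From now on the level is $\lambda=\lambda_0$.

**6.1 Claim.** *Let $f:\Psi(I)\to N=\Psi(J)$ be $\lambda$-elementary with range $M$, where $|I|\ge\lambda$. Call $\mathfrak B\supseteq\lambda+1$* free *if $N\cap\mathfrak B\downarrow_{M\cap\mathfrak B}M$. Then unions of chains of free models are free. Every subset $T$ of $\mathcal H(\Theta)$ is included in a free model of cardinality $|T|+\lambda$.*

*Proof.* We first bring 5.1 down to level $\lambda$.

$(*)$ Let $I_n\subseteq I$ and $J_n\subseteq J$ ($n<\delta<\lambda$) be increasing, with unions of cardinality $\lambda$. Assume $\sup_n|I_n|=\lambda$ and $f(\Psi(I_n))\subseteq\Psi(J_n)$. Put $A=f(\Psi(\bigcup I_n))$ and $B=\Psi(\bigcup J_n)$. Let $P=f(\Psi(I^*))$, where $\bigcup I_n\subseteq I^*\subseteq I$ and $|I^*|=\lambda$. Suppose that for each $n$ there are standard $A_n\subseteq A$ and $B_n\supseteq A_n\cup\Psi(J_n)$, of cardinality $\lambda$, with $B_n\downarrow_{A_n}P$. Then $B\downarrow_AP$.

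[Why? Fix tuples $c\subseteq B$ and $e\subseteq P$. Let $B'$ be a copy of $B$ over $A$ with $B'\downarrow_AP$, and let $c'$ be the copy of $c$. We must show $\mathrm{tp}(ce)=\mathrm{tp}(c'e)$.

Take a big inclusion $Y\subseteq Y'$ of cardinality $\lambda$. By 4.7, 5.4, 5.3 and 2.9(3), there is a $\lambda$-elementary map on $B_n\cup P$ sending $A_n$ onto the bottom of $\Psi'(Y)$, $B_n$ into its top, and $P$ into the bottom of $\Psi'(Y')$. By 4.10 and 4.3(3) this map has a certificate. Take such certificates for all $n$, and for $B'\downarrow_AP$. Take also certificates for $f{\restriction}\Psi(I^*)$ and for $\mathrm{id}_A\cup(c\mapsto c')$.

Stretch everything along $\Lambda$, naming $c,c',e$. From some $n$ on, $I_n$ is long enough to be stretched. By 5.3 and 5.4, the certified independences hold at level $\Lambda$ after stretching. So 5.1 applies. Thus $c$ and $c'$ have the same type over the stretched $A$, and both are independent over it from the stretched $P$. Hence $\mathrm{tp}(ce)=\mathrm{tp}(c'e)$, and the patterns have not changed.]

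Let $\mathfrak B\supseteq\lambda+1$ be the union of an $\omega$-chain of small models with $\mathfrak B_n\in\mathfrak B_{n+1}$. We show it is free. Put $I_n=I\cap\mathfrak B_n$ and $J_n=J\cap\mathfrak B_n$. By elementarity, $\Psi(J_n)\downarrow_AM$, where $A=M\cap\mathfrak B$. Given $P$, take a copy of $N\cap\mathfrak B$ over $A$ which is independent from $P$. By 2.9(3) and $(\mathrm A_\lambda)$, move it over $P$ so that it includes the small set $\Psi(J_n)$. Now $(*)$ applies with $A_n=A$.

Next let $\langle\mathfrak B_n:n<\delta\rangle$ be a chain of free models, with $\delta$ regular. If $\delta>\lambda$ the union is clearly free. Otherwise fix a tuple $c\subseteq N\cap\bigcup\mathfrak B_n$. Take a model $\mathfrak B^*$ as in the previous paragraph, containing $c$ and the sequences $\langle I\cap\mathfrak B_n\rangle,\langle J\cap\mathfrak B_n\rangle$. It is free for each restriction $\Psi(I\cap\mathfrak B_n)\to\Psi(J\cap\mathfrak B_n)$. By transitivity,
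$$N\cap\mathfrak B_n\cap\mathfrak B^*\downarrow_{M\cap\mathfrak B_n\cap\mathfrak B^*}M.$$
Now $(*)$ gives the required independence of $c$.

The last assertion follows by induction on $|T|$. $\square$

We need one more statement.

$(\mathrm F_\chi)$ Let $B$ be a big extension of $A$, of cardinality $\chi$, and let $R$ be a quantifier free formula in one variable. Every automorphism of $A$ fixing $R^A$ pointwise extends to an automorphism of $B$ fixing $R^B$ pointwise.

**6.2 Claim.** *$(\mathrm F_\lambda)$ holds.*

*Proof.* Assume $(A,B)=\Psi'(L)$. Let $\mathcal G$ be the group of automorphisms of this pair which fix $R^B$ pointwise. For a $\sigma$-tuple $d\subseteq B$ put $\nu=h(2^{\sigma+\kappa})$. A *long base* for $d$ is a base of $p_{d/A}$ in $A$ of length $>h(\nu)$. Let $k$ be an automorphism of $A$ fixing $R^A$.

$(*)_1$ If $k$ fixes a long base for $d$, and $E\subseteq A$ has cardinality $\le\nu$, then some member of $\mathcal G$ fixes $d$ and agrees with $k$ on $E$. If $d$ is empty, $E$ may be any small set.

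[Why? Present $A$ as $\Psi(\lambda)$. Name $E$, $k(E)$ and a base $\mathbf d$ of $p_{d/A}$ of cardinality $\le\nu$. Thin the long base $\langle d_\alpha:\alpha<\rho\rangle$ so that it is tidy over the named supports. Stretch it, together with $k$, along $Y=\lambda+\rho$ and along $Y+\lambda$.

We get a big extension $A'\subseteq B'$ and an automorphism of this pair. It fixes $R^{B'}$ and all the $d_t$, and acts as $k$ on $E$. The last $\rho$ terms indexed by $Y$ have the original pattern over $\mathbf d$, so they are a base of the global type determined by $\mathbf d$. Let $t$ be the first point after $Y$. By indiscernibility and 2.6, $d_t$ realizes that type over $A'$. By 4.1(3) and 4.3(2), some isomorphism $(A',B')\to(A,B)$ fixes the named elements and sends $d_t$ to $d$. Transfer the automorphism along it. For empty $d$ the same argument needs no long base.]

$(*)_2$ The conclusion of $(*)_1$ holds for every small $E$.

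[Why? Enlarge $E$ so that $k(E)=\Psi(\Gamma(H))$ for a small $\nu$-thick $H\subseteq L$. Choose $k_1\in\mathcal G$ agreeing with $k$ on $E$. For $W\subseteq H$ of cardinality $\le\nu$, choose $k_2\in\mathcal G$ fixing $d$ and agreeing with $k$ on $k^{-1}(\Psi(\Gamma(W)))$. Then $k_1k_2^{-1}$ fixes $\Psi(\Gamma(W))$ and sends $d$ to $k_1(d)$. By 4.9 for $\Psi'$, some $g\in\mathcal G$ fixes $k(E)$ and sends $d$ to $k_1(d)$. Use $g^{-1}k_1$.]

Let $\varphi$ be the automorphism to be extended. Call $(g,d)$ an *approximation* if $g\in\mathcal G$ agrees with $\varphi$ on a long base for $d$. Given such a pair and a small $E$, apply $(*)_2$ to $k=g^{-1}\varphi$. We get $g'\in\mathcal G$ which agrees with $g$ on $d$ and with $\varphi$ on $E$.

To add a tuple $e$ to the domain, take for $E$ a long base for $de$. To add a tuple $y$ to the range, take for $E$ the preimage under $\varphi$ of a long base for $g(d)y$. Then $(g',de)$, respectively $(g',d\,g'^{-1}(y))$, is an approximation.

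In $\omega$ steps the maps $g{\restriction}d$ build an automorphism of $B$ fixing $R^B$. It extends $\varphi$, because a coordinate of $d$ which lies in $A$ is eventually constant along every base for $d$. $\square$

**6.3 Theorem.** *Every good blueprint satisfies $(\mathrm A_\chi)$, $(\mathrm F_\chi)$ and $(\mathrm S_\chi)$ for all $\chi\ge\lambda_0$.*

*Proof.* We use induction on $\chi$, for all good blueprints at once. For $\chi=\lambda$ see 4.3, 6.2 and 4.10. Let $\chi>\lambda$.

For a big inclusion $I\subseteq J$, call $\Psi'(I)=(A,B)\subseteq\Psi'(J)=(P,Q)$ a *standard square*. By 5.3 and 5.4 it satisfies $B\downarrow_AP$. So 4.7(3) is available in each cardinal where $(\mathrm A)$ is known.

*Proof of $(\mathrm A_\chi)$.* Resolve two orders of cardinality $\chi$ into continuous chains of big inclusions, whose $i$-th terms have cardinality $|i|+\lambda$. By 4.7(2) their models are isomorphic. Next:

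$(*)$ Let $(A,B)=\Psi'(I)$ and $N=\Psi(J)$ have cardinality $\chi$. If $d\subseteq B$ and $f:A\cup d\to N$ is $\lambda$-elementary, then there is a $\lambda$-elementary $g:N\to B$ with $g\circ f=\mathrm{id}$.

[Why? By 6.1, choose a continuous chain $\langle\mathfrak B_i:i<\chi\rangle$ of models free for $f{\restriction}A$, with $|\mathfrak B_i|=|i|+\lambda$, covering $I$ and $J$. Arrange that $d,f(d)\subseteq\mathfrak B_0$, and that $I_i=I\cap\mathfrak B_i$ increases by big steps. Put $(A_i,B_i)=\Psi'(I_i)$ and $N_i=N\cap\mathfrak B_i$.

We choose increasing $g_i:N_i\to B_i$ which invert $f$ on $A_i\cup d$. For $i=0$ use 4.3(2), and at limits use 4.4. By 2.9(3), the map $g_i\cup(f{\restriction}A_{i+1})^{-1}$ is $\lambda$-elementary. Extend it to $N_{i+1}$ by $(\mathrm S)$ in the smaller cardinal. Before the extension its range lies in $Q_0=\Psi(\Gamma(I_{i+1})+X(I_i))$, of which $B_{i+1}$ is a big extension. So by 4.7(1) we can move the new range into $B_{i+1}$ over $Q_0$.]

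Now let $M$ be standard, let $f$ be $\lambda$-elementary on $M\cup d$, and let $N=\Psi(J)\supseteq M\cup d$ have cardinality $\chi$. Put the range of $f$ inside some $N'=\Psi(\Gamma(I'))$ with $|I'|=\chi$. Identify $M$ with the bottom of $(A,B)$, and by fullness realize the type of $d$ over it in $B$.

By $(*)$ there are $g:N\to B$ and $g':N'\to B$ with $g'f=g$ on $M\cup d$. Apply $(*)$ to $g'$ and $\Psi'(I')$. This gives a $\lambda$-elementary $g''$ on $B$ with $g''g'=\mathrm{id}$. Then $g''g$ extends $f$ to $N$.

*Proof of $(\mathrm F_\chi)$.* First:

$(**)$ In cardinalities $<\chi$, a standard square has an automorphism fixing $A$ and exchanging $B$ with $P$.

[Why? Let $s:B\to P$ be an isomorphism over $A$. Then $s\cup s^{-1}$ is $\lambda$-elementary. By $(\mathrm S)$ extend it to $Q_0=\Psi(\Gamma(J)+X(I))$. Move its range over $Q_0$ into a big extension $Q_1$ of $Q_0$ of which $Q$ is a big extension. Then apply 4.7(2).]

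By 4.7(2) it suffices to extend an automorphism $\varphi$ of the bottom of $\Psi'(\chi)$. Resolve $\chi$ into a continuous chain of big inclusions $I_i$ of smaller cardinality, such that the bottom of each $(A_i,B_i)=\Psi'(I_i)$ is invariant under $\varphi^{\pm1}$. We choose increasing automorphisms $\varphi_i$ of $B_i$ which extend $\varphi{\restriction}A_i$ and fix $R$. Only the successor step needs an argument.

By $(**)$, the inclusion $(A_i,A_{i+1})\subseteq(B_i,B_{i+1})$ is a big extension for $\Psi'$. By $(\mathrm F)$ for $\Psi'$, the map $\varphi{\restriction}A_{i+1}$ extends to an automorphism $k$ of $B_{i+1}$ which preserves $B_i$ and fixes $R$.

Now $k^{-1}\varphi_i$ is an automorphism of $(A_i,B_i)$ fixing $A_i\cup R^{B_i}$. Apply $(\mathrm F)$ for $\Psi'$ to the formula "$R$ or bottom". We get an extension $l$ of $k^{-1}\varphi_i$ to $B_{i+1}$ which fixes $A_{i+1}\cup R^{B_{i+1}}$. Put $\varphi_{i+1}=kl$.

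*Proof of $(\mathrm S_\chi)$.* Let $f$ be $\lambda$-elementary on $B_0\cup P_0$, where $B_0\downarrow_{A_0}P_0$, and call the images $A_1,B_1,P_1$. As in 4.10, we may assume $B_0$ is a big extension of $A_0$. Fix a standard square $(A,B)\subseteq(P,Q)$ of cardinality $\chi$. Choose isomorphisms $i_\ell:(A_\ell,B_\ell)\to(A,B)$ with $i_1f=i_0$.

For $\ell=0,1$, let $Q_\ell$ be a big extension of a standard set including $B_\ell\cup P_\ell$. There is an isomorphism $m_\ell:(P_\ell,Q_\ell)\to(A,B)$. By 5.3, $m_\ell i_\ell^{-1}$ is an elementary self-embedding of $(A,B)$. By 4.7(2) for $\Psi'$, it extends to an automorphism $g_\ell$ of $(P,Q)$. Put $j_\ell=g_\ell^{-1}m_\ell$. Then $j_\ell$ is defined on $Q_\ell$ and extends $i_\ell$, and $P$ is a big extension of $j_\ell(P_\ell)$.

The map $j_1fj_0^{-1}$ fixes $B$. By 4.7(2), its restriction to $j_0(P_0)$ extends to an automorphism $\varphi$ of $P$ over $A$. By $(\mathrm A_\chi)$ it suffices to extend $\varphi\cup\mathrm{id}_B$ to $Q$.

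By symmetry and 5.3, the inclusion $(A,P)\subseteq(B,Q)$ is elementary for $\Psi'$. Take a big extension of $(B,Q)$ for $\Psi'$. It is also a big extension of $(A,P)$. By $(\mathrm F_\chi)$ for $\Psi'$, the map $\varphi$ extends to an automorphism of it which fixes its bottom, and so fixes $B$. Embed its top into $\mathfrak C$ over $Q$, by $(\mathrm A_\chi)$. This gives the required extension. $\square$

## §7 Good frames

We return to $(\mathfrak K,\Phi)$ under Hypothesis 1.1, and work in $\mathfrak C=\Phi(\mathbb I)$ at level $\lambda_0$. By 3.5, Theorem 6.3 applies. By 3.5 and 0.5(2), for $\chi\ge\lambda_0$ the standard sets of cardinality $\chi$ are exactly the strong submodels of $\mathfrak C$ in $\mathfrak K^*_\chi$. A map on one of them is $\lambda_0$-elementary iff it is strong.

**7.1 Claim.** *For $\chi\ge\lambda_0^{+\omega}$, the class $\mathfrak K^*_\chi$ is closed under unions of chains of length $<\chi^+$.*

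*Proof.* For $\lambda_0\le\theta<\chi$, call a model $M$ *$\theta$-homogeneous* if:

- some member of $\mathfrak K^*_\theta$ embeds strongly into $M$;
- every such embedding extends to any big extension, with range including any given subset of $M$ of cardinality $\theta$.

By 4.7(2), $\Phi(\chi')$ is $\theta$-homogeneous whenever $\chi'>\theta$. A model of cardinality $\chi$ which is $\theta$-homogeneous for all large $\theta<\chi$ is isomorphic to $\Phi(\chi)$: embed a resolution of $\Phi(\chi)$ onto it.

We use induction on $\chi$, and then on the length $\delta$ of the chain $\langle M_i:i<\delta\rangle$. So assume $\delta$ is regular and the chain is continuous. By $(\mathrm A_\chi)$, assume its union $M$ is a strong submodel of $\mathfrak C$.

$(*)$ For $\lambda_0\le\theta<\chi$, every $T\subseteq M$ of cardinality $\theta$ lies in a strong submodel from $\mathfrak K^*_\theta$.

[Why? We may assume $\delta\le\theta$. Take a continuous chain $\langle I_i:i\le\delta\rangle$ of big inclusions of cardinality $\theta$. By homogeneity of $M_i$, choose increasing strong embeddings $\Phi(I_{i+1})\to M_i$ whose ranges include $T\cap M_i$. Take their union.]

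If $\chi$ is a limit cardinal, then $(*)$ for $\theta^+$ shows that $M$ is $\theta$-homogeneous, and we are done.

Let $\chi=\theta^+$. By induction, $\mathfrak K^*_\theta$ is closed under unions. We show that for $A\le M$ in $\mathfrak K^*_\theta$, every global type $p$ in one variable based on $A$ is realized over $A$ in $M$.

By the pigeonhole principle, as in 2.9(5), $p$ has a base in some $M_i$. Moving $M$ by $(\mathrm A_\chi)$, assume $M_i=\Phi(I)$, with the base supported on a small $Z\subseteq I$. Choose $J\supseteq Z$ of cardinality $\theta$ supporting $A$. By 4.5(1), $p$ is realized over $\Phi(J)$ in $\Phi(Z\cup(I\setminus J))\subseteq M_i$.

There are at most $\theta$ such types. So by $(*)$ and closure under unions, $A$ begins a continuous chain of length $\theta$ in $\mathfrak K^*_\theta$, inside $M$, in which each successor realizes all these types over its predecessor. The proof of 4.7(1) applies to this chain, since unions of strong embeddings are strong. Hence a big extension of $A$ embeds into $M$ over $A$. Together with $(*)$ and 4.7(2), this shows that $M$ is $\theta$-homogeneous. $\square$

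**7.2 Theorem.** *Assume $(\mathfrak K,\Phi)$ is pseudo solvable in some $\mu\ge\Lambda$.*

*1) For every $\chi\ge\lambda_0$, the class $\mathfrak K^*_\chi$ is categorical and has disjoint amalgamation.*

*2) For every $\chi\ge\lambda_0^{+\omega}$, the pair $(\mathfrak K,\Phi)$ is pseudo solvable in $\chi$, and there is a type-full good $\chi$-frame $\mathfrak s_\chi$ with underlying class $\mathfrak K^*_\chi$.*

*Proof.* 1) Use $(\mathrm A_\chi)$ and 4.7(3), recalling that $D\downarrow_AC$ implies $D\cap C\subseteq A$.

2) Pseudo solvability follows from (1) and 7.1.

Let $M\le\mathfrak C$ belong to $\mathfrak K^*_\chi$. By $(\mathrm A_\chi)$, every extension of $M$ in $\mathfrak K^*_\chi$ embeds into $\mathfrak C$ over $M$. Also by $(\mathrm A_\chi)$, elements $a,b$ have the same orbital type over $M$ in $\mathfrak K^*_\chi$ iff $p_{a/M}=p_{b/M}$.

Let the basic types be all the nonalgebraic ones. Say that the type of $a$ over $M_1$ does not fork over $M_0\le M_1$ if $a\downarrow_{M_0}M_1$. We check the clauses of [Sh600, Definition 2.1].

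*Clauses (A), (B), (C).* By 7.1, $\mathfrak K^*_\chi$ is a $\chi$-a.e.c. It is categorical and has no maximal member, so it has a superlimit model and joint embedding. Amalgamation is part (1).

*Clause (D).* Invariance and density of basic types are clear. Stability follows from 4.5(1).

*Clause (E).*

- Invariance is clear. Monotonicity and transitivity are 2.9(1).
- Uniqueness is 2.9(3). Existence of extensions is 2.9(4), and nonforking extensions of nonalgebraic types are nonalgebraic.
- Local character is 2.9(5) with $d$ empty. Continuity follows from local character and transitivity.
- For symmetry, suppose $a\downarrow_{M_0}M_2$ and $b\in M_2$. Take $M_1\ge M_0$ in $\mathfrak K^*_\chi$ containing $a$, and $b'$ realizing $p_{b/M_0}$ over $M_1$. By 2.9(2),(3), the map fixing $M_0\cup\{a\}$ and sending $b'$ to $b$ is $\lambda_0$-elementary. Extend it to $M_1$ by $(\mathrm A_\chi)$. The image of $M_1$ contains $a$, and $b$ is independent from it over $M_0$.
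- Nonforking amalgamation follows from 4.7(3) and 2.9(2). $\square$

**7.3 Conclusion.** *If $\mathfrak K$ is categorical in some $\mu\ge\Lambda$, then 7.2 holds for every blueprint $\Phi$ for $\mathfrak K$. In particular $\mathfrak K_\mu$ itself has amalgamation and carries a type-full good $\mu$-frame, whatever the cofinality of $\mu$.*

*Proof.* Since $\mu\ge h(\kappa)$, a blueprint exists by [Sh734, 0.9]. For any blueprint, $\mathfrak K^*_\mu=\mathfrak K_\mu$. $\square$

**7.4 Remark.** As in [Sh734, 4.10], the frames live on $\mathfrak K^*_\chi$, and we do not claim that $\Phi(\chi)$ is universal in all of $\mathfrak K_\chi$. The bound $\mu\ge\Lambda$ is used in 3.3 and 5.1, each of which passes between different fixed points. We do not know whether $\mu\ge\lambda_0$ suffices, or whether 7.2(2) holds for $\lambda_0\le\chi<\lambda_0^{+\omega}$.
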